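# Silting objects force crepant resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a normal variety or orbifold with a silting object has a finitely generated ring of global functions $R$ and is proper over $\operatorname{Spec}R$. If it is smooth with trivial canonical bundle, then it is a crepant resolution of $\operatorname{Spec}R$, the object is tilting, and its endomorphism ring is a non-commutative crepant resolution. This removes both extra hypotheses from the main theorem of Hanihara and Nakajima on total spaces of vector bundles. Over curves and surfaces in characteristic zero we also determine exactly when the tilting object required by their theorem exists, for bundles of any rank.

## 1. Introduction

We work over a field $k$. A perfect complex $T$ on $Y$ is a *generator* if $\operatorname{thick}T=\operatorname{Perf}Y$. A generator is *silting* if $\operatorname{Ext}^i(T,T)=0$ for $i>0$, and *tilting* if this holds for all $i\ne0$.

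A *non-commutative crepant resolution* (NCCR) of a Gorenstein normal domain $R$ is an algebra $\operatorname{End}_R(M)$, with $M\neq0$ reflexive, which has finite global dimension and is maximal Cohen–Macaulay over $R$ [VdB].

**Setting (∗).** Let $X$ be a smooth projective variety of dimension $d\ge1$, and let $E$ be a vector bundle of rank $r\ge1$ with $\det E\cong\omega_X$. Put $F=E^\vee$ and
$$\pi\colon Y=\operatorname{Spec}\operatorname{Sym}F\to X,\qquad p\colon Z=\operatorname{Proj}\operatorname{Sym}F\to X,\qquad R=H^0(Y,\mathcal O_Y).$$

### Previous results

Hanihara and Nakajima [HN, Theorem 1.3] assume that $T$ and $\pi^*T$ are tilting. They show that $\Gamma=\operatorname{End}_Y(\pi^*T)$ is $(d+r)$-Calabi–Yau of Gorenstein parameter $r$. They prove that $\Gamma$ is an NCCR of $R$, and that $Y\to\operatorname{Spec}R$ is a crepant resolution, under two further hypotheses:

* **(H1)** $T$ has a line bundle as a direct summand;
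* **(H2)** $\operatorname{Sym}^mF$ is globally generated for some $m>0$.

They construct suitable $T$ for split bundles $E$ on certain toric varieties and stacks.

When $E=\omega_X$ and $T$ is a vector bundle, Tomonaga [To] obtains the NCCR without assuming (H1) or (H2), and shows that $-K_X$ is semiample and big. He also shows that a surface over an algebraically closed field carries such a bundle exactly when it is weak del Pezzo. This extends [VdB, §7].

For general $Y$, Iyama and Wemyss [IW, §4] obtain NCCRs from tilting complexes when $Y$ is already known to be a projective crepant resolution of an affine variety.

### New results

An *orbifold* here is an integral, separated, tame Deligne–Mumford stack of finite type over $k$, with trivial generic stabilizer, whose coarse space is a scheme. Every variety is an orbifold. The first two theorems assume no projectivity, grading or bundle structure.

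**Theorem A.** *Let $Y$ be a normal orbifold with a silting object. Then $R=H^0(Y,\mathcal O_Y)$ is a finitely generated $k$-algebra and $Y\to\operatorname{Spec}R$ is proper.*

**Theorem B.** *Let $Y$ be a smooth orbifold with $\omega_Y\cong\mathcal O_Y$, let $T$ be a silting object on $Y$, and put $R=H^0(Y,\mathcal O_Y)$. Then:*

1. *$R$ is a finitely generated Gorenstein normal domain, $Y\to\operatorname{Spec}R$ is a crepant resolution, and $H^{>0}(Y,\mathcal O_Y)=0$.*
2. *$T$ is tilting, and $\operatorname{End}_Y(T)$ is an NCCR of $R$ derived equivalent to $Y$.*

**Corollary C.** *In Setting (∗), let $T$ be a generator on $X$ such that*
$$\operatorname{Ext}^{>0}_X(T,T\otimes\operatorname{Sym}^mF)=0\quad\text{for all }m\ge0.\tag{1.1}$$

1. *Both $T$ and $\pi^*T$ are tilting, $Y\to\operatorname{Spec}R$ is a crepant resolution, and $\Gamma$ is an NCCR of the Gorenstein normal domain $R$.*
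2. *$\mathcal O_Z(1)$ is semiample and big.*
3. *The object $\mathcal V=\bigoplus_{i=0}^{r-1}p^*T(i)$ is tilting on $Z$. Its endomorphism algebra is $(d+r-1)$-representation infinite, and has a strict $r$-th root pair whose Calabi–Yau completion is $\Gamma$.*
4. *In characteristic zero it suffices to assume (1.1) for $m=0,1$. Moreover, $\operatorname{End}_X(T)$ is then $d$-representation infinite, and $-K_X$ is semiample and big.*

Part (1) is [HN, Theorem 1.3(2)] without (H1) and (H2), and without assuming that negative Ext groups vanish. Part (3) is [HN, Theorem 1.4], whose terminology we use, without assuming that $F$ is ample or that $T$ is a bundle. The statement on $\operatorname{End}_X(T)$ in (4) is proved in [HN] for split $E$.

In dimension at most two, the remaining hypothesis can be decided completely.

**Theorem D.** *In Setting (∗), let $k$ be algebraically closed of characteristic zero and let $d\le2$. The following are equivalent.*

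1. *There is a tilting object $T$ on $X$ such that $\pi^*T$ is tilting.*
2. *$Y$ has a silting object.*
3. *$R$ is finitely generated and $Y\to\operatorname{Spec}R$ is proper and birational.*
4. *$\mathcal O_Z(1)$ is nef and big.*

*In this case $R$ has an NCCR derived equivalent to $Y$. If $-K_X$ is ample, then $T$ can be taken to be a vector bundle.*

The new case is $d=2$, $r\geq 2$, where $E$ need not split.

For example, Kuznetsov and Prokhorov [KP, Theorem 1.12] show that every non-conical del Pezzo variety of their type A, with class group of rank at least two, is the anticanonical model of such a $Z$. Hence **the cone over each of these del Pezzo varieties, in its fundamental polarization, has an NCCR.** In §6 we give a rank two bundle on $\mathbb P^2$ to which Theorem D applies, although (H2) fails and (H1) fails for every possible $T$.

Finally, the next statement contains the toric NCCRs of [HN] in characteristic zero, and extends them to towers of weighted projective bundles of any height.

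**Theorem E.** *Let $k$ be algebraically closed of characteristic zero. Let $S$ be a polynomial ring graded by a finitely generated abelian group $L$ of rank $s$, with homogeneous variables whose degrees generate $L$ and sum to zero. Suppose the variables split into nonempty blocks $I_1,\dots,I_{s+1}$, and that $\operatorname{Hom}(L,\mathbb R)$ has a basis $\lambda_1,\dots,\lambda_s$ such that, for $z\in I_j$,*
$$\lambda_i(\deg z)=0\ \ (j<i),\qquad\lambda_i(\deg z)>0\ \ (j=i),\qquad\lambda_i(\deg z)\le0\ \ (j>i).$$
*Then $S_0$ has an NCCR given by a direct sum of reflexive modules of rank one.*

### Sources of ideas and conventions

Tomonaga uses characteristic polynomials of endomorphisms of a tilting bundle to prove semiampleness [To, Proposition 3.2]. We combine this idea with valuations of arbitrary rank and a derived Nakayama argument. That duality turns silting into tilting is Iyama's observation for symmetric orders [KM, Appendix]. The use of the diagonal for vanishing follows [BuH].

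In §5 we use restriction to an anticanonical curve [KO, To], universal extensions [HP], and a Riemann–Roch identity known for exceptional pairs [Pe]. The line bundles in §7 are chosen as in the window constructions of [VdB, BoH].

Pull-backs, duals and tensor products of complexes are derived. We use the following standard facts for quasi-compact separated schemes and tame Deligne–Mumford stacks [BV, HR].

* Perfect complexes are the compact objects of $D_{qc}$, and generators in our sense are its compact generators.
* Generators are preserved by pull-back along affine morphisms and by exterior products.
* In the Noetherian case, every closed subset is the support of a perfect complex.

## 2. Proof of Theorem A

Let $T$ be silting, let $Y_c$ be the coarse space of $Y$, and let $K$ be its function field. Put $A=\operatorname{REnd}(T)$ and $\Lambda=H^0(A)$. Replacing $A$ by $\tau^{\le0}A$ gives a map of dg algebras $A\to\Lambda$.

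Let $T_\eta$ be the generic fibre of $T$ and put $H=\bigoplus_iH^i(T_\eta)$. This is a finite-dimensional $K$-vector space with an action $\rho\colon\Lambda\to\operatorname{End}_K(H)$.

Fix a valuation ring $V$ of $K$, of any rank, with $R\subset V$. Let $\mathfrak m$ be its maximal ideal, and let $B\subset\operatorname{End}_K(H)$ be the $V$-algebra spanned by $\rho(\Lambda)$.

**Lemma 2.1.** *Every $t\in\mathfrak m$ lies in the Jacobson radical of $B$.*

*Proof.* For $\lambda_1,\dots,\lambda_n\in\Lambda$, consider
$$\det\Big(x-\sum_j s_j\rho(\lambda_j)\Big)\in K[x,s_1,\dots,s_n].$$
Let $O$ be the local ring at a codimension one point of an étale chart of $Y$. It is a discrete valuation ring. The module $\bigoplus_iH^i(T_O)$ modulo torsion is a $\Lambda$-stable lattice in $H\otimes_K\operatorname{Frac}O$. So the coefficients of the determinant lie in every such $O$, and by normality they lie in $R$.

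Specializing the $s_j$ to elements of $V$ shows that each $b\in B$ has characteristic polynomial in $V[x]$. Hence $\det(1-tb)\in1+\mathfrak m$ is a unit of $V$. By Cayley–Hamilton, $1-tb$ is invertible in $B$. ∎

**Proposition 2.2.** *The map $\operatorname{Spec}K\to Y_c$ extends to $\operatorname{Spec}V$.*

*Proof.* Choose a Nagata compactification $Y_c\subset\overline Y$, with $\overline Y$ integral and proper over $k$. The generic point extends to $v\colon\operatorname{Spec}V\to\overline Y$. Suppose that the image of $v$ is not contained in $Y_c$. Finitely generated ideals of $V$ are principal, so $v^{-1}(Y_c)=\operatorname{Spec}V[1/t]$ for some $0\ne t\in\mathfrak m$.

Choose a perfect complex $P$ on $Y\times\overline Y$ whose support is the inverse image of the diagonal of $\overline Y\times\overline Y$. Pull it back to complexes $P_V$ on $Y_V=Y\times\operatorname{Spec}V$ and $P_K$ on $Y_K=Y\times\operatorname{Spec}K$. They have the following properties.

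* The support of $P_V$ lies over $\operatorname{Spec}V[1/t]$, so $t$ acts invertibly on $P_V$.
* The support of $P_K$ is exactly the closed point $\delta\colon\operatorname{Spec}K\to Y_K$ given by the generic point of $Y$.

Since $Y_V\to Y$ is affine, $T_V$ is a generator. Its dg endomorphism algebra is $A_V=A\otimes_kV$. Thus $M=\operatorname{RHom}(T_V,P_V)$ is a perfect $A_V$-module, and
$$N=M\otimes^{\mathbf L}_{A_V}B$$
is a perfect complex of $B$-modules on which $t$ acts invertibly. The top cohomology of a nonzero perfect complex is finitely generated. So Lemma 2.1 and Nakayama's lemma give $N=0$. Tensoring with $K$ over $V$, we get
$$M_K\otimes^{\mathbf L}_{A_K}B_K=0,\qquad M_K=\operatorname{RHom}(T_K,P_K).\tag{2.1}$$
Here $B_K$ is the image of $\Lambda_K=\Lambda\otimes_kK$ in $\operatorname{End}_K(H)$.

On the other hand, $M_K\ne0$ because $T_K$ is a generator. The complex $P_K$ is a finite iterated extension of shifts of $\delta_*K$, and the total cohomology of $\operatorname{RHom}(T_K,\delta_*K)$ is the dual space $H^*$. So the cohomology of $M_K$ is finite-dimensional, and each of its $\Lambda_K$-composition factors is a $B_K$-module.

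Let $H^j(M_K)$ be the top nonzero cohomology. It has a simple quotient, and this quotient is a $B_K$-module. Since $A_K$ is concentrated in degrees $\le0$,
$$H^j\big(M_K\otimes^{\mathbf L}_{A_K}B_K\big)=H^j(M_K)\otimes_{\Lambda_K}B_K\ne0.$$
This contradicts (2.1). ∎

*Proof of Theorem A.* The set of valuation rings of $K$ containing $k$ is closed in the product space $\{0,1\}^K$, hence compact.

Choose a finite affine cover $Y_c=\bigcup U_j$. A valuation ring has a centre on $Y_c$ exactly when it contains one of the finitely generated algebras $\mathcal O(U_j)$. This condition is open and closed, so the valuation rings without a centre form a compact set. By Proposition 2.2, that set is covered by the open sets $\{V:f\notin V\}$ with $f\in R$. Take a finite subcover, given by $f_1,\dots,f_n$, and put $R'=k[f_1,\dots,f_n]$.

Every valuation ring of $K$ containing $R'$ now has a centre on $Y_c$. By the valuative criterion at the generic point [EGA, 7.3.10], $Y_c\to\operatorname{Spec}R'$ is proper. Therefore $R=H^0(Y_c,\mathcal O)$ is finite over $R'$, and $Y\to Y_c\to\operatorname{Spec}R$ is proper. ∎

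## 3. Proof of Theorem B

**Lemma 3.1.** *A perfect complex $G$ on a connected scheme with $\mathcal H^{i}(G^\vee\otimes G)=0$ for all $i>0$ is a shift of a vector bundle.*

*Proof.* Over a local ring, represent $G\neq0$ by a minimal free complex with extreme terms in degrees $a\le b$. Then $G^\vee\otimes G$ is minimal with top term in degree $b-a$. Its cohomology in that degree is nonzero, so $a=b$. The resulting rank and shift are locally constant. ∎

**Lemma 3.2.** *Let $Y$ be a smooth orbifold of dimension $n$ with $\omega_Y\cong\mathcal O_Y$. Then $c\colon Y\to Y_c$ is an isomorphism in codimension one. If $Y$ is proper over a polynomial ring $S$ in $m$ variables, then for every perfect complex $G$,*
$$\operatorname{RHom}_S(\mathrm R\Gamma(Y,G),S)\cong \mathrm R\Gamma(Y,G^\vee)[n-m].$$

*Proof.* For a variety this is Grothendieck duality.

In general, étale locally on $Y_c$, the stack $Y$ is the quotient of a smooth affine scheme by a finite group of order invertible in $k$. The action is generically free and preserves a volume form. A nontrivial element fixing a divisor pointwise would act on a geometric tangent space as a reflection, with determinant different from $1$. So $c$ is an isomorphism in codimension one.

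It follows that $Y_c$ is normal and Cohen–Macaulay with trivial canonical sheaf. We claim that the natural map
$$c_*(G^\vee)\to \mathrm R\mathcal Hom(c_*G,\mathcal O_{Y_c})$$
is an isomorphism. It suffices to check this locally for vector bundles $G$. Both sides are then maximal Cohen–Macaulay sheaves, and they agree in codimension one. Now apply Grothendieck duality on $Y_c$. ∎

*Proof of Theorem B.* By Theorem A, $R$ is a finitely generated normal domain and $f\colon Y\to\operatorname{Spec}R$ is proper. Put $n=\dim Y$, and choose a Noether normalization $S\subset R$ in $m\le n$ variables. The complex $A=\mathrm R\Gamma(Y,T^\vee\otimes T)$ has finitely generated cohomology over $S$. Put $\Lambda=H^0(A)$. Lemma 3.2 gives
$$\operatorname{RHom}_S(A,S)\cong A[n-m].\tag{3.1}$$

*Step 1: $f$ is birational.* A generator has full support, so $R\to\Lambda$ is injective. Hence $H^0(A)\otimes_S\operatorname{Frac}S\ne0$, and (3.1) gives $H^{n-m}(A)\ne0$. Since $T$ is silting, $n=m$.

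The generic fibre of $Y_c\to\operatorname{Spec}R$ is therefore integral of dimension zero, and its ring of functions is $\operatorname{Frac}R$. So $f$ is birational. By normality of $R$ and Lemma 3.2, $f$ is an isomorphism over an open set $U\subset\operatorname{Spec}R$ whose complement has codimension at least two.

*Step 2: $T$ is tilting and $\Lambda$ is Cohen–Macaulay.* Since $A\in D^{\le0}$, the left side of (3.1) lies in $D^{\ge0}$. Hence $A\simeq\Lambda$. Now (3.1) gives $\operatorname{Ext}^{>0}_S(\Lambda,S)=0$. So $\Lambda$ is projective over $S$, and thus maximal Cohen–Macaulay over $R$.

*Step 3: $\Lambda$ is an endomorphism ring.* By Step 2 and Lemma 3.1, $T|_U$ is a shift of a nonzero vector bundle $\mathcal M$. The module $M=H^0(U,\mathcal M)$ is finitely generated and reflexive. Since $\Lambda$ is reflexive,
$$\Lambda=H^0(U,\mathcal End\,\mathcal M)=\operatorname{End}_R(M).$$

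*Step 4: $\Lambda$ has finite global dimension.* The object $G=T^\vee\boxtimes T$ is tilting on $Y\times Y$. Let $\Delta$ be the diagonal. The functor $\operatorname{RHom}(G,-)$ sends $\Delta_*\mathcal O_Y$ to the diagonal bimodule $\Lambda$. Since $Y\times Y$ is smooth, $\Delta_*\mathcal O_Y$ is perfect. So $\Lambda$ has a finite resolution by finitely generated projective bimodules. Thus $\operatorname{gl.dim}\Lambda<\infty$ and $D^b(\operatorname{coh}Y)\simeq D^b(\operatorname{mod}\Lambda)$.

*Step 5: $R$ is Gorenstein and $f$ is crepant.* By Step 4, $\Delta_*\mathcal O_Y$ is an iterated extension of objects $G'[j]$ with $G'\in\operatorname{add}G$ and $j\ge0$. Since $\mathrm R\Gamma(Y,\Delta^*G)=\Lambda$, we get
$$\mathrm R\Gamma(Y,\Delta^*\Delta_*\mathcal O_Y)\in D^{\le0}.$$
The unit and counit of adjunction exhibit $\mathcal O_Y=\Delta^*\mathcal O_{Y\times Y}$ as a direct summand of $\Delta^*\Delta_*\mathcal O_Y$. Hence $H^{>0}(Y,\mathcal O_Y)=0$.

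Lemma 3.2 now gives $\operatorname{RHom}_S(R,S)\cong R$, so $R$ is Cohen–Macaulay. A nowhere vanishing volume form on $Y$ restricts on $U$ to a generator of the reflexive module $\omega_R$. So $R$ is Gorenstein and $f$ is crepant. ∎

## 4. Proof of Corollary C

(1) We have $\omega_Y\cong\pi^*(\omega_X\otimes\det F)\cong\mathcal O_Y$. The object $\pi^*T$ is a generator, and
$$\operatorname{REnd}_Y(\pi^*T)=\bigoplus_{m\ge0}\operatorname{RHom}_X(T,T\otimes\operatorname{Sym}^mF).$$
So $\pi^*T$ is silting and Theorem B applies. The summand $m=0$ shows that $T$ is tilting.

(2) We have $R=\bigoplus_{m\ge0} H^0(Z,\mathcal O_Z(m))$. A common base point of all $\mathcal O_Z(m)$, $m>0$, would give an affine line in a fibre of $\pi$ that is contracted by $Y\to\operatorname{Spec}R$. This contradicts properness, so $\mathcal O_Z(1)$ is semiample. It is big because $\dim R=\dim Y=\dim Z+1$.

(3) By Orlov's decomposition of $D^b(Z)$ [Or], $\mathcal V$ is a generator. We have $\mathrm Rp_*\mathcal O_Z(m)=0$ for $-r<m<0$, and $\mathrm Rp_*\mathcal O_Z(m)=\operatorname{Sym}^mF$ for $m\ge0$. By (1), $\operatorname{RHom}(\mathcal V,\mathcal V(j))$ is therefore concentrated in degree $0$ for all $j\ge0$. In particular $\mathcal V$ is tilting, and $B=\operatorname{End}(\mathcal V)$ has finite global dimension.

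Put $n=d+r-1$. Since $\omega_Z=\mathcal O_Z(-r)$, the shifted inverse Serre functor $\nu_n^{-1}$ of $B$ corresponds to $-\otimes\mathcal O_Z(r)$. So $\nu_n^{-j}B$ is a module for all $j\ge0$. The case $j=1$ gives $\operatorname{Ext}_B^{>n}(B^*,B)=0$, whence $\operatorname{gl.dim}B\le n$. Thus $B$ is $n$-representation infinite.

The bimodule $\mathcal U=\operatorname{Hom}(\mathcal V,\mathcal V(1))$ represents $-\otimes\mathcal O_Z(1)$, and its derived tensor powers are $\operatorname{RHom}(\mathcal V,\mathcal V(j))$ by [HN, Lemma 3.8]. So $\mathcal U$ is an $r$-th root of the $n$-shifted inverse dualizing bimodule.

For $P=\operatorname{Hom}(\mathcal V,p^*T)$, the modules $P\otimes_B\mathcal U^{\otimes i}$ with $0\le i<r$ sum to $B$ and generate the components of Orlov's decomposition. Hence $(\mathcal U,P)$ is a strict root pair. Its completion is $\bigoplus_{j\ge0}\operatorname{RHom}(p^*T,p^*T(j))=\Gamma$.

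(4) Assume (1.1) for $m=0,1$. Since $T$ is silting, the class
$$\mathcal A=\{G\in D^b(X):\operatorname{Ext}^{>0}(T,G)=0\}$$
is the closure of $\{T[j]:j\ge0\}$ under extensions and direct summands [AI, §2]. It contains $T\otimes F$, so it is stable under $-\otimes F$.

In characteristic zero, $\operatorname{Sym}^mF$ and $\omega_X^{-m}=(\det F)^{\otimes m}$ are direct summands of tensor powers of $F$. Hence (1.1) holds for all $m$, both for $E$ and for $\omega_X$. Now apply (2) and (3) to the bundle $\omega_X$, for which $Z=X$ and $\mathcal V=T$. ∎

## 5. Proof of Theorem D

From now on $k$ is algebraically closed of characteristic zero. The plan is to show that $F$ differs from a trivial bundle by a positive line bundle on an elliptic curve. We then construct tilting objects whose slopes on that curve are almost equal.

### 5.1. The structure of $F$

We use the following known result. Let $Z'$ be a projective variety of dimension $n\ge2$ with canonical singularities, and suppose $-K_{Z'}=(n-1)H$ with $H$ ample Cartier. Then $|H|$ is either base point free, or has a single base point, at which $Z'$ and every member of $|H|$ are smooth. See [KP, Proposition 2.2(ii),(iii)], where the proof is given for canonical singularities.

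**Lemma 5.1.** *Suppose that $d=2$ and $\xi=\mathcal O_Z(1)$ is nef and big. Then $X$ is weak del Pezzo, and there is an exact sequence*
$$0\to\mathcal O_X^{\,r}\to F\to N\to0,\tag{5.1}$$
*where $N$ is a line bundle of positive degree on a smooth elliptic curve $C\in|-K_X|$.*

*Proof.* We have $\dim Z=r+1$ and $-K_Z=r\xi$. The base point free theorem gives a crepant birational morphism $\varphi\colon Z\to Z'$ with $\xi=\varphi^*H$, where $(Z',H)$ is as above. Being crepant, $\varphi$ is an isomorphism over the smooth locus of $Z'$. So if $|\xi|$ has a base point, linearly independent sections have independent differentials there.

By Bertini's theorem, $r$ general sections of $\xi$ cut out a smooth, possibly disconnected, curve $Z_1$. Its canonical bundle is trivial by adjunction, and $\deg\xi|_{Z_1}=\xi^{r+1}>0$.

View these sections as a map $\sigma\colon\mathcal O_X^r\to F$ with cokernel $N$. Then $Z_1=\operatorname{Proj}\operatorname{Sym}N$, so the nonempty fibres of $Z_1\to X$ are projective spaces. Since $Z_1$ contains no rational curve, $N$ is locally cyclic. Hence $Z_1$ maps isomorphically onto $C=\{\det\sigma=0\}\in|-K_X|$, and $N\cong\xi|_{Z_1}$. In particular $\det\sigma\neq0$, so $\sigma$ is injective.

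The divisor $-K_X=\det F$ is nef because $F$ is nef. The kernel of $F|_C\to N$ is globally generated, so $K_X^2=\deg F|_C\ge\deg N>0$. Thus $X$ is weak del Pezzo. In particular $X$ is rational and $C$ is connected. ∎

### 5.2. Tilting objects of small width

Let $X$ be a weak del Pezzo surface, put $\kappa=K_X^2>0$, and fix a smooth $C\in|-K_X|$. Write $G_C$ for the derived restriction of $G$ to $C$, and $\mu=\deg/\operatorname{rk}$ for the slope on $C$.

Every indecomposable object of $D^b(C)$ is a shift of a torsion sheaf or of a semistable bundle. For semistable bundles $G,H$ on $C$, we have $\operatorname{Hom}(G,H)=0$ if $\mu(G)>\mu(H)$, and $\operatorname{Ext}^1(G,H)=0$ if $\mu(G)<\mu(H)$.

For $G,H\in D^b(X)$, the sequence $0\to\omega_X\to\mathcal O_X\to\mathcal O_C\to0$ and Serre duality give a long exact sequence
$$\operatorname{Ext}_X^{2-i}(H,G)^*\to\operatorname{Ext}^i_X(G,H)\to\operatorname{Ext}^i_C(G_C,H_C)\to\operatorname{Ext}_X^{1-i}(H,G)^*.\tag{5.2}$$
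It has two consequences. First,
$$\chi_X(G,H)-\chi_X(H,G)=\chi_C(G_C,H_C).\tag{5.3}$$
Second, if $G$ and $H$ are summands of one silting object, then
$$\operatorname{Ext}^i_X(G,H)\cong\operatorname{Ext}^i_C(G_C,H_C)\qquad(i\le0).\tag{5.4}$$
In particular, an indecomposable summand of a silting object stays indecomposable on $C$.

Call $T$ *admissible* if it is silting and $T_C$ is a vector bundle. By (5.4), an admissible $T$ is tilting, and its indecomposable summands restrict to semistable bundles. Let $\mu_-(T)$ and $\mu_+(T)$ be the least and greatest of their slopes. The *width* of $T$ is $w(T)=\mu_+(T)-\mu_-(T)$.

**Proposition 5.2.** *For every $\varepsilon>0$ there is an admissible $T$ with $w(T)<\varepsilon$.*

The proof takes three lemmas. The first two use the following observation. Suppose that $T=P\oplus Q$ is admissible and that all slopes of $P$ are smaller than all slopes of $Q$. Then $\operatorname{RHom}(Q,P)=0$ by (5.4). By [BK] there are semiorthogonal decompositions
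$$D^b(X)=\langle\operatorname{thick}P,\operatorname{thick}Q\rangle=\langle\operatorname{thick}Q,\operatorname{thick}(P\otimes\omega_X^{-1})\rangle.\tag{5.5}$$

**Lemma 5.3** (compare [To]). *There is an admissible $T$ with $w(T)<\kappa$.*

*Proof.* Every smooth projective rational surface has a tilting bundle [HP, Theorem 1.1]. Start with one, and fix an upper bound $b$ for its slopes.

Write $T=P\oplus Q$, where $P$ collects the summands of slope $\le b-\kappa$, and put $P'=P\otimes\omega_X^{-1}$. By (5.5), $P'\oplus Q$ is a generator and $\operatorname{RHom}(P',Q)=0$. By (5.2), $\operatorname{RHom}_X(Q,P')=\operatorname{RHom}_C(Q_C,P'_C)$, which lies in degrees $0$ and $1$. Form the universal extension
$$0\to P'\otimes\operatorname{Ext}^1(Q,P')^*\to Q'\to Q\to0.$$
Then $P'\oplus Q'$ has no positive Ext groups into $P'$ or into $Q$. So it is a tilting bundle.

Its slopes lie between the least and greatest slopes of $P'\oplus Q$. They are therefore at most $b$, and the least of them either exceeds $b-\kappa$ or is at least $\mu_-(T)+\kappa$. After finitely many repetitions, all slopes lie in $(b-\kappa,b]$. ∎

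**Lemma 5.4.** *For every admissible $T$ there is an admissible $T'$ with*
$$\mu_-(T)<\mu_-(T')\le\mu_+(T')\le\mu_+(T).$$

*Proof.* Put $a=\mu_-(T)$, and write $T=P\oplus Q$, where $P$ collects the summands of slope $a$. Let $u\colon P\to Q^0$ be a left $\operatorname{add}Q$-approximation. The mutation $T'=Q\oplus\operatorname{Cone}(u)$ is silting [AI, Theorem 2.31].

Let $W$ be an indecomposable summand of $\operatorname{Cone}(u)$. Since $W_C$ is indecomposable, it is a summand of $(\ker u_C)[1]$ or of $\operatorname{coker}u_C$.

*Claim: $\operatorname{Hom}(W,Q)\ne0$.*

Suppose otherwise. The positive Ext groups from $W$ to $Q$ vanish because $T'$ is silting. The negative ones vanish by the triangle defining $\operatorname{Cone}(u)$. So $\operatorname{RHom}(W,Q)=0$, and (5.5) gives $W\in\operatorname{thick}(P\otimes\omega_X^{-1})$.

Hence $W_C$ is a shift of a semistable bundle of slope $a+\kappa$. Such a bundle cannot embed in $P_C$, which is semistable of slope $a$. So $W_C$ lies in degree $0$, and
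$$\operatorname{rk}W>0.$$

Now project onto $\operatorname{thick}P$ using the first decomposition in (5.5). The projection sends $\operatorname{Cone}(u)$ to $P[1]$, so it sends $W$ to $P_0[1]$ for some summand $P_0$ of $P$. Consider
$$x=[W]+[P_0\otimes\omega_X^{-1}]\in K_0(X).$$
For each summand $Q_j$ of $Q$, (5.5) gives $\chi(x,Q_j)=0$. For each summand $P_j$ of $P$, Serre duality and (5.3) give
$$\chi(x,P_j)=-\chi(P_0,P_j)+\chi(P_j,P_0)=\chi_C\big((P_j)_C,(P_0)_C\big)=0,$$
since all summands of $P$ have the same slope.

The summands of $T$ generate $K_0(X)$, so $\chi(x,-)=0$. Pairing with the class of a point gives $\operatorname{rk}W=-\operatorname{rk}P_0\le0$. This contradiction proves the claim.

By the claim and (5.4), $\operatorname{Hom}_C(W_C,Q_C)\ne0$. So $W_C$ is neither a sheaf shifted by $[1]$ nor a torsion sheaf. It is thus a semistable bundle of slope at most $\mu_+(T)$. It is also a quotient of $Q^0_C$, so its slope exceeds $a$. The slopes of $Q$ lie in $(a,\mu_+(T)]$ as well. ∎

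**Lemma 5.5.** *Let $G,H$ be indecomposable summands of an admissible object, with $\delta=\mu(H_C)-\mu(G_C)>0$. Put $D=c_1(H)/\operatorname{rk}H-c_1(G)/\operatorname{rk}G$. Then*
$$\delta=D^2+\frac{\dim\operatorname{End}G}{(\operatorname{rk}G)^2}+\frac{\dim\operatorname{End}H}{(\operatorname{rk}H)^2}.\tag{5.6}$$
*If $q_G$ and $q_H$ are the denominators of the two slopes in lowest terms, then*
$$\delta\,(1-\delta/\kappa)\le q_G^{-2}+q_H^{-2}.\tag{5.7}$$

*Proof.* Define $\Delta_G\in\mathbb Q$ by $\operatorname{ch}G=\operatorname{rk}G\cdot e^{c_1(G)/\operatorname{rk}G}(1-\Delta_G[\mathrm{pt}])$, and define $\Delta_H$ likewise. We have $\operatorname{RHom}(H,G)=0$ and $-K_X\cdot D=\delta$. Riemann–Roch gives
$$0=\frac{\chi(H,G)}{\operatorname{rk}G\,\operatorname{rk}H}=1+\frac{D^2-\delta}2-\Delta_G-\Delta_H,\qquad\frac{\dim\operatorname{End}G}{(\operatorname{rk}G)^2}=1-2\Delta_G,$$
and the same for $H$. This proves (5.6).

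The Hodge index theorem gives $D^2\le\delta^2/\kappa$. Each stable factor of $G_C$ has rank divisible by $q_G$, so there are at most $\operatorname{rk}G/q_G$ such factors. Hence
$$\dim\operatorname{End}G=\dim\operatorname{End}G_C\le(\operatorname{rk}G/q_G)^2,$$
and similarly for $H$. Now (5.7) follows from (5.6). ∎

*Proof of Proposition 5.2.* The dual of an admissible object is admissible, with opposite slopes. So Lemma 5.4 also lets us lower $\mu_+$ strictly without lowering $\mu_-$.

Start from $T_0$ with $w(T_0)<\kappa$, given by Lemma 5.3, and apply both operations at each step. We get admissible objects $T_n$ with $\mu_-(T_n)$ strictly increasing and $\mu_+(T_n)$ strictly decreasing. Both are bounded sequences of distinct rational numbers, so their denominators tend to infinity. By (5.7), $w(T_n)\,(1-w(T_0)/\kappa)\to0$. Hence $w(T_n)\to0$. ∎

### 5.3. End of the proof

The implication (1)⇒(2) is trivial, and (2)⇒(3) follows from Theorem B. The proof of Corollary C(2) gives (3)⇒(4).

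Assume (4). By Corollary C(4), it suffices to find a tilting object $T$ with $\operatorname{Ext}^{>0}(T,T\otimes F)=0$.

If $d=1$, then $\deg(-K_X)=\deg F>0$. So $X=\mathbb P^1$ and $F=\bigoplus\mathcal O(a_i)$ with all $a_i\ge0$. Take $T=\mathcal O\oplus\mathcal O(1)$.

If $d=2$, take $C$ and $N$ from Lemma 5.1. By Proposition 5.2 there is an admissible $T$ with $w(T)<1\le\deg N$. Every slope of $T_C\otimes N$ then exceeds every slope of $T_C$, so
$$\operatorname{Ext}^{>0}_X(T,T\otimes N)=\operatorname{Ext}_C^{>0}(T_C,T_C\otimes N)=0.$$
Now (5.1) gives $\operatorname{Ext}^{>0}(T,T\otimes F)=0$. This proves (1), and the NCCR comes from Theorem B.

Finally, suppose that $-K_X$ is ample and that $T$ is any object as in (1). The proof of Corollary C(4) gives $\operatorname{Ext}^{>0}(T,T\otimes\omega_X^{-m})=0$ for all $m\ge0$. Taking $m\gg0$ shows that $\mathcal H^{>0}(T^\vee\otimes T)=0$. By Lemma 3.1, $T$ is a shift of a vector bundle. ∎

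**Remark.** The bound $d\le2$ is sharp. For a smooth cubic threefold and $E=\omega_X$, condition (4) holds. But $H^2(X,\Omega^1_X)\ne0$, so $X$ has Hochschild homology in negative degree and has no tilting object [BuH].

## 6. An example where (H1) and (H2) both fail

Let $C\subset X=\mathbb P^2$ be a smooth cubic. Let $N'$ be a line bundle of degree $8$ on $C$, choose two sections generating it, and put
$$E=\ker(\mathcal O_X^2\to N').$$
This is a vector bundle of rank two with $\det E=\omega_X$. Dualizing gives a sequence (5.1) in which $N=N'^{-1}\otimes\mathcal O_C(C)$ has degree $1$.

The bundle $F$ is generated by sections away from $C$, and $F|_C$ is an extension of $N$ by $N'$. So $F$ is nef. The two sections $x_1,x_2$ in (5.1) cut out a copy of $C$ in $Z$, so $\xi^3=\deg N=1$. By Theorem D, the four-dimensional ring $R$ has an NCCR derived equivalent to $Y$.

**(H1) fails for every $T$.** Suppose that $\pi^*T$ is tilting and $T$ has a line bundle summand. By §5.3, $T$ is a vector bundle, hence admissible. From (5.1) we get $\operatorname{Ext}^1_C(T_C,T_C\otimes N)=0$, so $w(T)\le1$ by Riemann–Roch on $C$.

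Lemma 5.4 implies $w(T)>0$, so some summand has a slope different from that of the line bundle. Apply (5.6) to these two summands. Since $D^2\ge0$ on $\mathbb P^2$, we get $\delta>1$, a contradiction.

**(H2) fails.** The space $R_1=H^0(F)$ has a basis $x_0,x_1,x_2$, where $x_0$ maps to a nonzero section of $N$. That section vanishes at a single point $o\in C$. So the three sections have one common zero on $Z$, and their common zero locus in $\operatorname{Spec}R$ has dimension one. Since $R$ is Cohen–Macaulay, every basis of $R_1$ is a regular sequence.

We have $\dim R_m=\chi(Z,m\xi)$ for $m\ge-1$. Hence, for linearly independent $y_1,y_2\in R_1$ and $m\ge1$,
$$\dim\big(R/(y_1,y_2)\big)_m=\chi(m\xi)-2\chi((m-1)\xi)+\chi((m-2)\xi)=\chi(C,N^m)=m.$$
The evaluation map $R_1\to F|_o$ has rank at most one, so we may choose $y_1,y_2$ in its kernel. Then the image of $R_m\to\operatorname{Sym}^mF|_o$ has dimension at most $m$, while the target has dimension $m+1$. So no $\operatorname{Sym}^mF$ with $m\ge1$ is globally generated.

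## 7. Proof of Theorem E

Put $G=\operatorname{Spec}k[L]$ and
$$U=\prod_{i\le s}\big(\mathbb A^{I_i}\setminus0\big)\times\mathbb A^{I_{s+1}},\qquad Y=[U/G].$$
Choose $\theta\in L$ with $\lambda_i(\theta)>0$ for all $i$. A monomial of degree $m\theta$ with $m>0$ contains a variable from each of $I_1,\dots,I_s$. Conversely, choose one variable from each of these blocks. By the triangular sign conditions, their degrees form a basis of $L\otimes\mathbb Q$ in which $\theta$ has positive coordinates.

So $U$ is the $\theta$-semistable locus, and all stabilizers on $U$ are finite. The generic stabilizer is trivial because the degrees generate $L$. Thus $Y$ is a smooth orbifold, and $\omega_Y\cong\mathcal O_Y$ because the degrees sum to zero.

Put $\eta_i=\sum_{z\in I_i}\lambda_i(\deg z)$, and define
$$\Omega=\{\chi\in L:0\le\lambda_i(\chi)<\eta_i\text{ for all }i\},\qquad T=\bigoplus_{\chi\in\Omega}\mathcal O_Y(\chi).$$
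The set $\Omega$ is finite.

*Vanishing.* The space $H^*(U,\mathcal O_U)$ has a basis of Laurent monomials. In each block $I_i$ with $i\le s$ their exponents are all nonnegative or all negative, and in $I_{s+1}$ they are nonnegative. The monomials without negative exponents span $S\subset H^0(U,\mathcal O_U)$.

For any other basis monomial, let $I_i$ be its last negative block. The sign conditions give $\lambda_i(\deg)\le-\eta_i$, so its degree is not in $\Omega-\Omega$. Hence $\operatorname{Ext}^{>0}(T,T)=0$ and $H^0(Y,\mathcal O_Y)=S_0$.

*Generation.* We show by induction on $i$ that $\mathcal O(\chi)\in\operatorname{thick}T$ whenever $0\le\lambda_j(\chi)<\eta_j$ for all $j>i$. The case $i=0$ is the definition of $T$.

The Koszul complex on the variables in $I_i$ is exact on $U$, and its twists do not change $\lambda_j$ for $j>i$. Put $e=\min_{z\in I_i}\lambda_i(\deg z)>0$.

* If $\lambda_i(\chi)\ge\eta_i$, the complex resolves $\mathcal O(\chi)$ by sums of $\mathcal O(\chi')$ with $0\le\lambda_i(\chi')\le\lambda_i(\chi)-e$.
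* If $\lambda_i(\chi)<0$, it coresolves $\mathcal O(\chi)$ by sums of $\mathcal O(\chi')$ with $\lambda_i(\chi)+e\le\lambda_i(\chi')<\eta_i$.

Finitely many such steps reduce to the case $i-1$. For $i=s$ we obtain all $\mathcal O(\chi)$, and these generate $D^b(\operatorname{coh}Y)$.

So $T$ is tilting, and $\operatorname{End}(T)$ is an NCCR of $S_0$ by Theorem B. Since $T$ is a sum of line bundles, the module $M$ in Step 3 of that proof is a sum of reflexive modules of rank one. ∎

The weighted projective stacks and Geigle–Lenzing spaces of [HN] are the case $s=1$. Their products of projective spaces or weighted projective stacks are the case where $\lambda_i$ vanishes on $I_j$ for all $i<j\le s$. Their Hirzebruch stacks are obtained, in their notation, from $I_1=\{x_1,x_3\}$, $I_2=\{x_2,x_4\}$, $\lambda_1(p,q)=p-\frac{ac'}{bd'}q$ and $\lambda_2(p,q)=q$. We do not settle Van den Bergh's conjecture that every Gorenstein toric ring has an NCCR.
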